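\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Trc}{\mathrm{Tr}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{{\bf W}}
\newcommand{\U}{{\bf U}}
\newcommand{\I}{{\bf I}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\T}{\text{T}}

\title{On an Elementary Proof of the D-Bound on the MMSE in a Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies how much the minimum mean square error (MMSE) of an $n$-dimensional input in Gaussian noise can grow when the signal-to-noise ratio (SNR) is lowered. The D-bound of Dytso {\it et al.} limits the growth to $n+2$ times the increase in noise variance, less a correction for inputs of at most unit power. Its proof combines the formula for the derivative of the MMSE, a matrix estimate for the conditional covariance, and the Cram\'er--Rao inequality.

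The paper gives a short proof that needs none of the three. The channel output is held fixed, the Gaussian density is differentiated in the SNR, and one square is expanded. The resulting constant is $\frac{2}{3}(n+2)$ for every input. This is small enough to absorb the correction, so both parts of the D-bound follow from one inequality.
\end{abstract}

\section{Introduction}

Consider the channel
\begin{align}
\Y=\sqrt{\snr}\ \X+\Z, \label{eq:channel}
\end{align}
in which the input $\X\in\mathbb{R}^n$ is independent of the noise $\Z\sim\mathcal{N}({\bf 0},\I)$. We write
\begin{align}
\mmse(\X,\snr):=\frac{1}{n}\E\left[\|\X-\E[\X|\Y]\|^2\right]
\end{align}
for the minimum mean square error (MMSE) per dimension. The law of $\X$ is arbitrary. For $\snr>0$ the conditional law of $\X$ given $\Y$ has moments of all orders, and $\E[\X|\Y]$ stands for its mean.

Suppose that the MMSE is known at one signal-to-noise ratio (SNR), $\snr_0$. We ask how large it can be at $\snr\le\snr_0$. The question arises when a transmitter must keep the MMSE at an unintended receiver below a given level \cite{BadCodes,Dbound}. Mutual information is half the integral of the MMSE over the SNR \cite{IMMSE}, so an answer limits the rate of such a transmitter. The main theorem of \cite{Dbound}, called the D-bound, gives an answer for every $n$. Our aim is to prove it from first principles.

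\subsection{Notation}
Vectors are bold, $\|\cdot\|$ is the Euclidean norm, and logarithms are natural. The density of $\Z/\sqrt{\gamma}$ is
\begin{align}
\phi_\gamma(\vw):=\left(\frac{\gamma}{2\pi}\right)^{n/2}\eu^{-\gamma\|\vw\|^2/2},\qquad \gamma>0. \label{eq:density}
\end{align}
We use the chi-square moments $\E[\|\Z\|^2]=n$ and $\E[\|\Z\|^4]=n(n+2)$.

\section{Past Work and Paper Contributions}
\label{sec:past}

Above $\snr_0$, the MMSE is bounded by the single-crossing point property \cite{GuoMMSE,BustinVector}. The bound below $\snr_0$ is due to Dytso, Bustin, Tuninetti, Devroye, Poor and Shamai.

\begin{prop}
\label{prop:Dbound}
(\emph{D-bound} \cite[Theorem 1]{Dbound}.)
Let $0<\snr\le\snr_0$, and let $\X$ satisfy $\mmse(\X,\snr_0)=\frac{\beta}{1+\beta\snr_0}$ with $\beta\in[0,1]$. There is a constant $k_n\le n+2$ for which
\begin{subequations}
\begin{align}
\mmse(\X,\snr)\le\mmse(\X,\snr_0)+k_n\left(\frac{1}{\snr}-\frac{1}{\snr_0}\right)-\Delta \label{eq:Dbound}
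\end{align}
holds with $\Delta=0$. When $\frac{1}{n}\E[\|\X\|^2]\le1$, one may take
\begin{align}
\Delta&=\int_{\snr}^{\snr_0}\frac{d\gamma}{\gamma^2(1+\gamma)^2} \label{eq:Delta}\\
&=2\log\frac{1+\snr_0}{1+\snr}-2\log\frac{\snr_0}{\snr}+\frac{1}{1+\snr}-\frac{1}{1+\snr_0}+\frac{1}{\snr}-\frac{1}{\snr_0}. \notag
\end{align}
\end{subequations}
\end{prop}

The proof in \cite{Dbound} has three ingredients.
\begin{enumerate}
\item {\it The derivative of the MMSE}: the MMSE is smooth in the SNR and satisfies
\begin{align}
-\frac{d}{d\snr}\mmse(\X,\snr)=\frac{1}{n}\Trc\left(\E\left[\cov^2(\X|\Y)\right]\right). \label{eq:known}
\end{align}
This is imported from \cite[Propositions 7 and 9]{GuoMMSE} and \cite[Lemma 3]{BustinVector}.
\item {\it A matrix estimate}: the trace in \eqref{eq:known} is bounded in terms of $\E[\|\Z\|^4]$ and the Fisher information matrix of $\Y$ \cite[Appendix D]{Dbound}.
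\item {\it The Cram\'er--Rao inequality}: followed by an optimization over eigenvalues, it produces the term \eqref{eq:Delta} \cite[Appendix E]{Dbound}.
\end{enumerate}
The second step can be shortened by using $\Trc({\bf C}^2)\le(\Trc\,{\bf C})^2$ for a covariance matrix ${\bf C}$. The shortened argument still rests on \eqref{eq:known}, and it still needs a further estimate for \eqref{eq:Delta}.

The same authors later bounded the trace in \eqref{eq:known} through the minimum mean $p$-th error \cite{MMPE}. That paper also compares two SNR values by a change of measure. It obtains a different bound below $\snr_0$, which narrows the width of the MMSE phase transition to $O(1/\sqrt n)$.

Recently, Gao and Jiao \cite[Proposition 5.1]{GaoJiao} showed that the supremum of $\Trc(\E[\cov^2(\Z|\Y)])$ over all inputs is of order $n^{3/2}$. By \eqref{eq:known}, the best $k_n$ for unconstrained inputs is therefore of order $\sqrt n$. An order estimate does not by itself give Proposition~\ref{prop:Dbound} for small $n$. Our comparison with \cite{GaoJiao} concerns the statement of that result and not its proof.

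\subsection{Contributions and Paper Outline}
Section~\ref{sec:main} states the results:
\begin{itemize}
\item Theorem~\ref{thm:main} is a single inequality, valid for every input, that contains both parts of the D-bound.
\item Proposition~\ref{prop:sqrt} is a by-product with a constant of order $\sqrt n$. It is not needed for the D-bound and is proved in the Appendix.
\end{itemize}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. None of the results recalled above is used. In particular, the MMSE itself is never differentiated, and no matrix or Fisher information appears.

The devices in the proof have precedents. Moving the SNR into the noise density while the estimator stays fixed is an infinitesimal form of the change of measure in \cite{MMPE}. The fact that the motion of a minimizer does not affect the derivative of the minimum is the envelope principle \cite{Envelope}. Proposition~\ref{prop:moment} is a relative of the re-centering inequalities of Pinelis \cite{Recentering}, and squaring a quadratic is a classical way to relate the first four moments; compare \cite{FourMoments}. Our contribution is to combine these devices into a direct proof of the D-bound.

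\section{Main Results}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every random vector $\X\in\mathbb{R}^n$ and all $0<\snr\le\snr_0$,
\begin{align}
\mmse(\X,\snr)\le\mmse(\X,\snr_0)+\frac{2(n+2)}{3}\left(\frac{1}{\snr}-\frac{1}{\snr_0}\right). \label{eq:main}
\end{align}
Consequently, \eqref{eq:Dbound} holds with $k_n=n+2$, both for $\Delta=0$ and for $\Delta$ in \eqref{eq:Delta}, with no assumption on the power of $\X$ or on $\mmse(\X,\snr_0)$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof of main}.
\end{IEEEproof}

The proof of Theorem~\ref{thm:main} discards one nonpositive term. Keeping that term gives an explicit constant of the optimal order found in \cite{GaoJiao}.

\begin{prop}
\label{prop:sqrt}
The constant $\frac{2(n+2)}{3}$ in \eqref{eq:main} may be replaced by $1+\sqrt{\frac{2(n+2)}{3}}$.
\end{prop}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

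\section{Bounding the Error at a Fixed Output}
\label{sec:proof}

We need one inequality between moments.

\begin{prop}
\label{prop:moment}
If a random vector $\U$ has mean $\vm$ and a finite fourth moment, then
\begin{align}
\E\left[\|\U-\vm\|^2\,\|\U\|^2\right]\le\frac{4}{3}\,\E\left[\|\U\|^4\right].
\end{align}
\end{prop}
\begin{IEEEproof}
Put $A:=\vm^{\T}\U-2\|\vm\|^2$. Since $\vm^{\T}\U$ has mean $\|\vm\|^2$, we have $\E[A^2]=\E[(\vm^{\T}\U)^2]\le\|\vm\|^2\,\E[\|\U\|^2]$. Hence
\begin{align*}
0\le\E\left[\left(\|\U\|^2+3A\right)^2\right]
&\le\E\left[\|\U\|^2\left(\|\U\|^2+6A+9\|\vm\|^2\right)\right]\\
&=\E\left[\|\U\|^2\left(4\|\U\|^2-3\|\U-\vm\|^2\right)\right],
\end{align*}
which is the claim.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof of main}

At SNR $\gamma>0$, observing the output is the same as observing $\X+\Z/\sqrt{\gamma}$. Fix a value $\vy$ of this observation and put $\W:=\vy-\X$. With expectations taken over the law of $\X$, define
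\begin{align}
\vm=\vm(\gamma,\vy):=\frac{\E[\W\phi_\gamma(\W)]}{\E[\phi_\gamma(\W)]},\qquad
v(\gamma,\vy):=\E\left[\|\W-\vm\|^2\phi_\gamma(\W)\right].
\end{align}
By Bayes' rule, the posterior given $\vy$ is the law of $\X$ reweighted in proportion to $\phi_\gamma(\W)$. Thus $\vy-\vm$ is the posterior mean of $\X$, and
\begin{align}
n\cdot\mmse(\X,\gamma)=\int_{\mathbb{R}^n}v(\gamma,\vy)\,d\vy. \label{eq:representation}
\end{align}

For each $k\ge0$, the function $\|\vw\|^k\phi_\gamma(\vw)$ and its $\gamma$-derivative are bounded in $\vw$, locally uniformly in $\gamma>0$. So, whatever the law of $\X$, both $\vm$ and $v$ are continuously differentiable in $\gamma$, and we may differentiate under the expectation. The dependence of $\vm$ on $\gamma$ contributes nothing to $\partial v/\partial\gamma$, because $\E[(\W-\vm)\phi_\gamma(\W)]={\bf 0}$. Therefore
\begin{align}
-\frac{\partial v}{\partial\gamma}(\gamma,\vy)
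&\stackrel{a)}{=}\frac{1}{2}\,\E\left[\|\W-\vm\|^2\left(\|\W\|^2-\frac{n}{\gamma}\right)\phi_\gamma(\W)\right] \label{eq:derivative}\\
&\stackrel{b)}{\le}\frac{2}{3}\,\E\left[\|\W\|^4\phi_\gamma(\W)\right], \label{eq:pointwise}
\end{align}
where a) differentiates the density \eqref{eq:density}, and b) drops the term $-n/\gamma$ and applies Proposition~\ref{prop:moment} to the posterior law of $\W$, whose mean is $\vm$.

Integrate \eqref{eq:pointwise} over $\gamma\in[\snr,\snr_0]$ to get
\begin{align*}
v(\snr,\vy)\le v(\snr_0,\vy)+\frac{2}{3}\int_{\snr}^{\snr_0}\E\left[\|\vy-\X\|^4\phi_\gamma(\vy-\X)\right]d\gamma.
\end{align*}
Now integrate over $\vy$. Every term is nonnegative, and $\int\|\vw\|^4\phi_\gamma(\vw)\,d\vw=n(n+2)/\gamma^2$. Tonelli's theorem and \eqref{eq:representation} give
\begin{align*}
n\cdot\mmse(\X,\snr)\le n\cdot\mmse(\X,\snr_0)+\frac{2}{3}\int_{\snr}^{\snr_0}\frac{n(n+2)}{\gamma^2}\,d\gamma,
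\end{align*}
which is \eqref{eq:main}.

Finally, $\frac{2}{3}(n+2)\le n+1$ for every $n\ge1$, and both choices of $\Delta$ are at most $\int_{\snr}^{\snr_0}\gamma^{-2}d\gamma=\frac{1}{\snr}-\frac{1}{\snr_0}$. Hence \eqref{eq:main} implies \eqref{eq:Dbound} with $k_n=n+2$. The closed form in \eqref{eq:Delta} is obtained by integrating $\frac{1}{\gamma^2(1+\gamma)^2}=\frac{1}{\gamma^2}-\frac{2}{\gamma}+\frac{2}{1+\gamma}+\frac{1}{(1+\gamma)^2}$. The theorem is proved.

\section{Conclusion}
We have derived the D-bound from Bayes' rule, the derivative of the Gaussian density, and the nonnegativity of a square. Because the estimate is made at a fixed output and integrated afterwards, no regularity theory for the MMSE is required. The constant drops from $n+2$ to $\frac{2}{3}(n+2)$, which makes a separate argument for power-constrained inputs unnecessary.

\appendix[Proof of Proposition~\ref{prop:sqrt}]

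We keep the notation of Section~\ref{sec:proof of main} and use that $\|\Z\|^2-n$ has fluctuations of order $\sqrt n$. The same fact controls changes of the noise level in \cite{GaoJiao}. Put
\begin{align*}
S:=\|\W\|^2-\frac{n}{\gamma},\qquad B:=\|\W\|^2-\|\W-\vm\|^2=2\vm^{\T}\W-\|\vm\|^2,
\end{align*}
so that \eqref{eq:derivative} reads $-\partial v/\partial\gamma=\frac{1}{2}\E[(\|\W\|^2-B)S\,\phi_\gamma(\W)]$. Writing $\langle\cdot\rangle$ for the posterior expectation, we have
\begin{align*}
\langle B^2\rangle=4\langle(\vm^{\T}\W)^2\rangle-3\|\vm\|^4
\le4\|\vm\|^2\langle\|\W\|^2\rangle-3\|\vm\|^4
\le\frac{4}{3}\langle\|\W\|^2\rangle^2\le\frac{4}{3}\langle\|\W\|^4\rangle,
\end{align*}
where the second inequality maximizes over $\|\vm\|^2$. The chi-square moments then give
\begin{align*}
\int\E\left[\|\W\|^2S\,\phi_\gamma(\W)\right]d\vy&=\int\E\left[S^2\phi_\gamma(\W)\right]d\vy=\frac{2n}{\gamma^2},\\
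\int\E\left[B^2\phi_\gamma(\W)\right]d\vy&\le\frac{4n(n+2)}{3\gamma^2}.
\end{align*}
By the Cauchy--Schwarz inequality, $\partial v/\partial\gamma$ is absolutely integrable on $[\snr,\snr_0]\times\mathbb{R}^n$, and
\begin{align*}
-\int\frac{\partial v}{\partial\gamma}(\gamma,\vy)\,d\vy
\le\frac{1}{2\gamma^2}\left(2n+\sqrt{2n\cdot\frac{4n(n+2)}{3}}\right)
=\frac{n}{\gamma^2}\left(1+\sqrt{\frac{2(n+2)}{3}}\right).
\end{align*}
Integrating over $\gamma$ and using Fubini's theorem with \eqref{eq:representation} proves the proposition.

\end{document}
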